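\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\title[Area growth and stability of $\lambda$-hypersurfaces]
{Short proofs for area growth and stability of $\lambda$-hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Wei proved that a complete non-compact proper $\lambda$-hypersurface has at least linear area growth. We obtain this theorem from one pointwise identity, by moving a Gaussian along a line segment. No Sobolev inequality, upper area bound or iteration is needed. We also derive their stability theorems for spheres without the general second variation formula.
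\end{abstract}

\maketitle

\section{Introduction}

Let $X:M\to\mathbb R^{n+1}$ be a smooth immersion of a connected $n$-dimensional manifold without boundary, with unit normal $N$ and mean curvature $H$, so that $\Delta X=HN$. It is called a \emph{self-shrinker} if $H+\langle X,N\rangle=0$. By the monotonicity formula of Huisken \cite{H}, self-shrinkers model singularities of the mean curvature flow. Colding and Minicozzi \cite{CM} characterized them as the critical points of an $\mathcal F$-functional and classified the stable ones.

Cheng and Wei \cite{CW1} call $X$ a \emph{$\lambda$-hypersurface} if
\begin{equation}\label{lam}
H+\langle X,N\rangle=\lambda
\end{equation}
for a constant $\lambda$. The same equation governs the Gaussian isoperimetric problem; see McGonagle and Ross \cite{MR}. In \cite{CW2}, Cheng and Wei determined which round spheres are stable, and estimated from above and below the area
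\[
A(r)=\Area(B_r(0)\cap X(M))=\int_{\{|X|<r\}}d\mu
\]
of a proper $\lambda$-hypersurface.

The main purpose of this paper is a short proof of their lower bound \cite[Theorem 6.1]{CW2}: if $X$ is complete, non-compact and proper, then for every $x_0\in M$ there is $C>0$ such that
\[
\Area(B_r(X(x_0))\cap X(M))\geq Cr\qquad\text{for all } r>1.
\]
The idea is as follows. Take $p\in X(M)$ and the Gaussian with center $sp$ and variance $1-s^2$. At $s=1$ it concentrates at $p$, and \eqref{lam} keeps its integral over $M$ from decaying quickly as $s$ decreases. So there is a definite amount of area all along the segment from $p/2$ to $p$. The proof is in section 5, which can be read independently of sections 2--4.

In section 2, we show that $S^n(r)$ is $\mathcal F$-unstable when $\sqrt n<r\leq\sqrt{n+1}$ and $\mathcal F$-stable otherwise. Weak stability is read off from the same formula in section 3. For completeness, section 4 contains a direct proof of the upper area bound. The statements of all four theorems are due to Cheng and Wei, apart from the explicit constants. No result of \cite{CW1} or \cite{CW2} is used in the proofs.

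We write $a^T$ for the tangential part of a vector $a$. From $\Delta X=HN$ we have, for constant $a$,
\begin{equation}\label{div}
\dv a^T=H\langle a,N\rangle,\qquad
\dv X^T=\tfrac12\Delta|X|^2=n+H\langle X,N\rangle .
\end{equation}

\section{The second variation of the $\mathcal F$-functional on spheres}

In \cite{CW2}, the stability of spheres is deduced from a general second variation formula, obtained by differentiating in the hypersurface, the center and the scale. We avoid that calculation by absorbing the center and the scale into the immersion. The use of spherical harmonics afterwards follows \cite{CM} and \cite{CW2}.

Let $X$ be a compact $\lambda$-hypersurface. For an immersion $Y$ of $M$, put
\[
\mathcal G(Y)=\int_M e^{-\frac{|Y|^2}2}d\mu_Y,\qquad
\mathcal V(Y)=\int_M\langle Y,N\rangle e^{-\frac{|X|^2}2}d\mu,
\]
where $N$ and $d\mu$ belong to $X$. Thus $\mathcal V$ is linear. A \emph{normal variation} is a family $X(s)$ with $X(0)=X$ and $X'(0)=fN$. Let $X_s$ and $t_s$ be variations of the center $X_0=0$ and the scale $t_0=1$, with derivatives $y$ and $h$ at $s=0$. The $\mathcal F$-functional of \cite{CW2} is
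\[
\mathcal F(s)=(4\pi t_s)^{-\frac n2}\int_M e^{-\frac{|X(s)-X_s|^2}{2t_s}}d\mu_s
+\lambda(4\pi)^{-\frac n2}t_s^{-\frac12}\,\mathcal V(X(s)-X_s).
\]

\begin{lemma}\label{line}
Let $U=fN-y-\frac h2X$. Then $\mathcal F'(0)=0$ and
\[
(4\pi)^{\frac n2}\mathcal F''(0)=\frac{d^2}{ds^2}\Big|_{s=0}\mathcal G(X+sU).
\]
\end{lemma}

\begin{proof}
Put $J=\mathcal G+\lambda\mathcal V$ and $Y_s=(X(s)-X_s)/\sqrt{t_s}$. Then $(4\pi)^{n/2}\mathcal F(s)=J(Y_s)$, and $Y_s$ starts at $X$ with velocity $U$. The first variation of $J$ at $X$ in an arbitrary direction $P:M\to\mathbb R^{n+1}$ is
\[
\int_M(\lambda-H-\langle X,N\rangle)\langle P,N\rangle e^{-\frac{|X|^2}2}d\mu=0.
\]
By the chain rule, the second derivative of $J(Y_s)$ at $s=0$ therefore depends only on $U$, and we may replace $Y_s$ by $X+sU$. Along this line $\mathcal V$ has zero second derivative.
\end{proof}

On $S^n(r)$ we have $X=-rN$ and $\lambda=\frac nr-r$. Put
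\[
\kappa=1+\lambda r=n+1-r^2,\qquad g=f+\tfrac{rh}2,\qquad \eta=\langle y,N\rangle .
\]
Write $g=g_0+g_1+g_2$, where $g_0$ is constant, $g_1=\langle z,N\rangle$ for some $z\in\mathbb R^{n+1}$, and $g_2$ is $L^2$-orthogonal to all functions of these two kinds. Note that $h$ affects only $g_0$. We denote the $L^2(d\mu)$-norm by $\|\cdot\|$ and set
\[
Q(g)=\|\nabla g\|^2+\Bigl(\lambda^2-1-\frac n{r^2}\Bigr)\|g\|^2 .
\]

\begin{lemma}\label{sphere}
On $S^n(r)$, we have $Q(g_2)\geq0$ and
\begin{equation}\label{second}
(4\pi)^{\frac n2}e^{\frac{r^2}2}\mathcal F''(0)
=Q(g_0)+\frac{n\lambda}r\|g_1\|^2-\kappa\|g_1-\eta\|^2+Q(g_2).
\end{equation}
\end{lemma}

\begin{proof}
Here $U=gN-y$, so $X+sU=\rho X-sy$ is a translated radial graph, with $\rho=1-sg/r$. Hence $\mathcal G(X+sU)=\int e^{\ell(s)}d\mu$, where
\[
\ell(s)=-\tfrac12|X+sU|^2+n\log\rho+\tfrac12\log\bigl(1+s^2\rho^{-2}|\nabla g|^2\bigr).
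\]
We read off
\[
\ell'(0)=-\lambda g-r\eta,\qquad
\ell''(0)=-(g^2-2g\eta+|y|^2)-\frac n{r^2}g^2+|\nabla g|^2 .
\]
By symmetry, $\int|y|^2d\mu=(n+1)\|\eta\|^2$. So, by Lemma \ref{line}, the left side of \eqref{second} equals
\[
\int\bigl(\ell''(0)+\ell'(0)^2\bigr)d\mu=Q(g)+\kappa\int(2g\eta-\eta^2)\,d\mu .
\]
The first two nonzero eigenvalues of $-\Delta$ are $n/r^2$, with eigenfunctions $\langle z,N\rangle$, and $(2n+2)/r^2$. Thus $Q(g_1)=(\lambda^2-1)\|g_1\|^2$, and \eqref{second} follows from orthogonality and $\lambda^2-1+\kappa=n\lambda/r$. Finally,
\[
r^2Q(g_2)\geq\bigl((n-r^2)^2+(n-r^2)+2\bigr)\|g_2\|^2\geq0. \qedhere
\]
\end{proof}

\begin{definition}
$X$ is \emph{$\mathcal F$-stable} if each normal variation admits variations of the center and scale with $\mathcal F''(0)\geq0$. Otherwise it is \emph{$\mathcal F$-unstable}.
\end{definition}

\begin{theorem}
The sphere $S^n(r)$ is $\mathcal F$-stable for $r\leq\sqrt n$ and for $r>\sqrt{n+1}$. It is $\mathcal F$-unstable for $\sqrt n<r\leq\sqrt{n+1}$.
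\end{theorem}

\begin{proof}
Given $f$, choose $h$ so that $g_0=0$. If $r\leq\sqrt n$, then $\lambda\geq0$, and $y=z$ makes \eqref{second} nonnegative. If $r>\sqrt{n+1}$, then $\kappa<0$, and any sufficiently large $y$ does so.

If $\sqrt n<r\leq\sqrt{n+1}$, then $-1<\lambda<0$ and $\kappa\geq0$. Take $f=\langle z,N\rangle$ with $z\neq0$. For all $y$ and $h$, every term on the right of \eqref{second} is nonpositive, and the second is negative.
\end{proof}

\section{The weak stability of spheres}

We now fix the center and the scale, and consider $\mathcal T(s)=(4\pi)^{-n/2}\mathcal G(X(s))$.

\begin{definition}
$X$ is \emph{weakly stable} if $\mathcal T''(0)\geq0$ for all normal variations along which the weighted volume $\mathcal V(X(s))$ is constant. Otherwise it is \emph{weakly unstable}.
\end{definition}

\begin{theorem}
The sphere $S^n(r)$ is weakly stable if and only if
\[
r\leq\frac{-1+\sqrt{1+4n}}2\quad\text{or}\quad r\geq\frac{1+\sqrt{1+4n}}2 .
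\]
\end{theorem}

\begin{proof}
The condition on $r$ says that $\lambda^2\geq1$. Along a variation preserving $\mathcal V$, we have $\int f\,d\mu=0$ and $\mathcal F-\mathcal T$ is constant. So \eqref{second}, with $y=0$ and $h=0$, gives
\[
(4\pi)^{\frac n2}e^{\frac{r^2}2}\mathcal T''(0)=(\lambda^2-1)\|g_1\|^2+Q(g_2).
\]
This is nonnegative if $\lambda^2\geq1$. If $\lambda^2<1$, it is negative for the variation $X+s\langle z,N\rangle N$ with $z\neq0$, which preserves $\mathcal V$.
\end{proof}

\section{An upper bound for the area of $\lambda$-hypersurfaces}

Ding and Xin \cite{DX} showed that proper self-shrinkers have at most Euclidean area growth. Cheng and Wei obtained the next theorem from a general estimate of X.~Cheng and Zhou \cite{CZ}. The proof below follows the method of \cite{DX}, \cite{CZ} and \cite{CVZ}, and we claim no new idea in it.

\begin{theorem}
Let $X$ be a proper $\lambda$-hypersurface, and put
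\[
\beta=\tfrac14\inf(\lambda-H)^2,\qquad d=n+\tfrac12\lambda^2-2\beta-\tfrac12\inf H^2 .
\]
Then there is a constant $C$ such that $A(r)\leq Cr^d$ for all $r\geq1$.
\end{theorem}

\begin{proof}
Put $v=\langle X,N\rangle=\lambda-H$ and $k=d+2\beta$. Since $2Hv=\lambda^2-H^2-v^2$, \eqref{div} gives $\dv X^T\leq k-v^2/2$. Let $r\geq\sqrt2$ be a regular value of $|X|$, let $\Omega=\{|X|\leq r\}$, and let $I(t)=\int_\Omega e^{-|X|^2/(2t)}d\mu$. The field $e^{-|X|^2/(2t)}X^T$ points outward along $\partial\Omega$, so its divergence has nonnegative integral. As $|X|^2=|X^T|^2+v^2$, we get for $t\geq2$
\begin{align*}
2tI'(t)=\int_\Omega\frac{|X|^2}te^{-\frac{|X|^2}{2t}}d\mu
&\leq\int_\Omega\Bigl(k-\Bigl(\frac12-\frac1t\Bigr)v^2\Bigr)e^{-\frac{|X|^2}{2t}}d\mu\\
&\leq\Bigl(d+\frac{4\beta}t\Bigr)I(t).
\end{align*}
Integration yields $A(r)\leq e^{1/2}I(r^2)\leq e^{1/2+\beta}(r^2/2)^{d/2}I(2)$.

At $t=2$ the same inequality reads $\int_\Omega|X|^2e^{-|X|^2/4}d\mu\leq2kI(2)$. Since $4k\leq 4n+2\lambda^2$, the set $\{|X|^2\geq4n+2\lambda^2\}$ contributes at most half of $I(2)$. Hence $I(2)\leq2A(\sqrt{4n+2\lambda^2})$, independently of $r$. Sard's theorem and the monotonicity of $A$ extend the estimate to all $r\geq1$, after enlarging $C$.
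\end{proof}

\section{A lower bound for the area of $\lambda$-hypersurfaces}

By a theorem of Calabi and Yau, a complete non-compact manifold with nonnegative Ricci curvature has at least linear volume growth. Munteanu and Wang \cite{MW} established the analogue for gradient shrinking Ricci solitons. Li and Wei \cite{LW} adapted their argument to proper self-shrinkers, and Cheng and Wei \cite{CW2} to $\lambda$-hypersurfaces. X.~Cheng, Vieira and Zhou \cite{CVZ} extended the result to submanifolds with bounded weighted mean curvature.

The proofs in \cite{LW} and \cite{CW2} first estimate the area of annuli and of small balls. They then show that the total area is infinite, using the logarithmic Sobolev inequality of Ecker \cite{E}. A second use of that inequality, inside an induction, gives linear growth. The two lemmas below replace all of these steps.

For $\lambda=0$, the first lemma is a pointwise form of the monotonicity formula with moving center of Colding and Minicozzi \cite[\S7.2]{CM}, a relative of Huisken's formula; see also Zhu \cite{Z}. They used it to locate the maximum of the Gaussian area. A related kernel estimate is used by Wang \cite{W} to bound heat traces on closed self-shrinking surfaces. That density one at a point forces area at earlier times is also a familiar principle, going back to the clearing out lemma of Brakke \cite{B}. What we add is the term in $\lambda$ and the averaging along a segment, which produces linear growth directly.

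\begin{lemma}\label{key}
Let $X$ be a $\lambda$-hypersurface and $p\in\mathbb R^{n+1}$. For $0<s<1$, put
\[
\tau=1-s^2,\qquad Z=X-sp,\qquad W=\frac{p-sX}\tau,\qquad
u=\tau^{-\frac n2}e^{-\frac{|Z|^2}{2\tau}},
\]
and $w=\langle W,N\rangle$. Then
\begin{equation}\label{identity}
\partial_su+\dv(uW^T)=(\lambda w-sw^2)\,u\leq\frac{\lambda^2}{4s}\,u .
\end{equation}
\end{lemma}

\begin{proof}
The definitions give $W=p-sZ/\tau$ and $Z/\tau=X-sW$. By the first relation and \eqref{div},
\[
\frac{\partial_su}u=\frac{ns}\tau+\frac{\langle Z,W\rangle}\tau,\qquad
\frac{\dv(uW^T)}u=-\frac{ns}\tau+Hw-\frac{\langle Z^T,W^T\rangle}\tau .
\]
The sum is $w\,(H+\langle Z,N\rangle/\tau)$. By the second relation and \eqref{lam}, this equals $w(\lambda-sw)$, which is at most $\lambda^2/(4s)$.
\end{proof}

\begin{lemma}\label{segment}
There is a constant $c=c(n,\lambda)>0$ with the following property. If a proper $\lambda$-hypersurface passes through a point $p$ with $|p|=r\geq1$, then $A(3r)\geq cr$.
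\end{lemma}

\begin{proof}
Choose a smooth function $\varphi:M\to[0,1]$ which equals $1$ on $\{|X|\leq2r\}$, is supported in $\{|X|<3r\}$, and satisfies $|\nabla\varphi|\leq2/r$. Its support is compact because $X$ is proper. With the notation of Lemma \ref{key}, put
\[
F(s)=\int_M\varphi u\,d\mu,\qquad a=\frac{\lambda^2}4 .
\]

Near a preimage of $p$, we have $\varphi=1$, and $M$ is a graph $\xi\mapsto p+\xi+O(|\xi|^2)$ over its tangent space, with $d\mu\geq d\xi$. Substitute $\xi=\sqrt\tau\,\zeta$. Since $1-s\leq\tau$, we have $Z/\sqrt\tau\to\zeta$ as $s\to1$, and Fatou's lemma gives
\begin{equation}\label{density}
\liminf_{s\to1}F(s)\geq\int_{\mathbb R^n}e^{-\frac{|\zeta|^2}2}d\zeta=(2\pi)^{\frac n2}.
\end{equation}

Where $\nabla\varphi\neq0$, we have $|Z|\geq r$ and $|W|\leq4r/\tau$. Hence
\[
u\,|W|\,|\nabla\varphi|\leq8\,\tau^{-\frac n2-1}e^{-\frac{r^2}{2\tau}}
\leq\frac{C_n}{r^{n+2}}\leq\frac{C_n}r,
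\qquad C_n=8\sup_{x>0}x^{\frac n2+1}e^{-\frac x2}.
\]
Multiplying \eqref{identity} by $\varphi$ and integrating by parts, we obtain
\[
\bigl(s^{-a}F(s)\bigr)'\leq s^{-a}\,C_n\frac{A(3r)}r .
\]
Integrate this from $s$ to $1$. Since $s^{-a}$ is nonincreasing, \eqref{density} gives
\begin{equation}\label{mass}
(2\pi)^{\frac n2}s^a\leq F(s)+C_n\frac{A(3r)}r\qquad(0<s<1).
\end{equation}

It remains to average in $s$. The center $sp$ moves along a line with speed $r$, so at every point of $M$,
\[
\int_0^1\tau^{\frac n2}u\,ds\leq\int_{-\infty}^{\infty}e^{-\frac{|X-sp|^2}2}ds\leq\frac{\sqrt{2\pi}}r .
\]
Multiply \eqref{mass} by $\tau^{n/2}\leq1$ and integrate over $(0,1)$. By Fubini's theorem,
\[
(2\pi)^{\frac n2}\int_0^1s^a(1-s^2)^{\frac n2}ds\leq\bigl(\sqrt{2\pi}+C_n\bigr)\frac{A(3r)}r .
\]
The left side is a positive constant depending only on $n$ and $\lambda$.
\end{proof}

\begin{theorem}\label{main}
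Let $X:M\to\mathbb R^{n+1}$ be a complete non-compact proper $\lambda$-hypersurface. For every $x_0\in M$, there is a constant $C>0$ such that
\[
\Area(B_r(X(x_0))\cap X(M))\geq Cr\qquad\text{for all } r>1.
\]
\end{theorem}

\begin{proof}
As $M$ is connected and non-compact and $X$ is proper, $|X|$ takes every value larger than $|X(x_0)|$. Put $r_1=6(1+|X(x_0)|)$. For $r\geq r_1$, we have $B_r(X(x_0))\supset B_{r/2}(0)$, and Lemma \ref{segment} with $|p|=r/6$ gives $A(r/2)\geq cr/6$. For $1<r<r_1$, the area in question is at least $\Area(B_1(X(x_0))\cap X(M))>0$. So we may take
\[
C=\min\Bigl\{\frac c6,\ \frac{\Area(B_1(X(x_0))\cap X(M))}{r_1}\Bigr\}. \qedhere
\]
\end{proof}

\begin{remark}
Non-compactness is left implicit in the statement of \cite[Theorem 6.1]{CW2}. It is used in the proof there, and spheres show that it is necessary. The cylinders $S^{n-1}(\rho)\times\mathbb R$ show that the linear rate cannot be improved.
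\end{remark}

\begin{remark}
At a minimum point of $|X|$ we have $X^T=0$, so \eqref{div} gives $0\leq n+|\lambda||X|-|X|^2$. Thus $X(M)$ meets the closed ball of radius $r_0=\frac12(|\lambda|+\sqrt{\lambda^2+4n})$, a known fact (cf.\ \cite{Hi}). Under the hypotheses of Theorem \ref{main}, Lemma \ref{segment} therefore gives the uniform estimate
\[
A(r)\geq\tfrac13c(n,\lambda)\,r\qquad\text{for all } r\geq3r_0 .
\]
Connectedness can also be dropped. Every component meets the compact set $\{|X|\leq r_0\}$, so there are finitely many components, and one of them is non-compact.
\end{remark}

\begin{remark}
Consider an immersion of any codimension whose mean curvature vector satisfies $|\mathbf H+X^\perp|\leq|\lambda|$. The calculation in Lemma \ref{key} then gives
\[
\partial_su+\dv(uW^T)=\bigl(\langle\mathbf H+X^\perp,W^\perp\rangle-s|W^\perp|^2\bigr)u\leq\frac{\lambda^2}{4s}u,
\]
and the proofs of Lemma \ref{segment} and Theorem \ref{main} are unchanged. After rescaling, this recovers the theorem of \cite{LW} and the Euclidean case of the lower bound in \cite{CVZ}.
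\end{remark}

\end{document}
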